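\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\zbar}{\bar z}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Sum-normal pairs and a Putnam inequality in two variables}
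\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that commuting bounded operators whose self-commutators add up to zero need not be normal.
The counterexamples are the two coordinate functions of $\CC^2$, acting on a quotient of a space of closed $(0,1)$-forms.
We then determine which spectra allow this to happen.
For every commuting pair with $[T_1^*,T_1]+[T_2^*,T_2]=0$ we prove that $\|[T_1^*,T_1]\|\le 4/\lambda$, where $\lambda$ is the first Dirichlet eigenvalue of the Taylor spectrum, and that the constant $4$ is optimal.
In particular, such a pair is normal if its spectrum has volume zero.
Finally, we characterize the compact sets that are spectra of such pairs without a normal summand.
\end{abstract}

\maketitle

\tableofcontents

\section*{}

The self-commutator $[T^*,T]=T^*T-TT^*$ of a bounded Hilbert space operator vanishes exactly when $T$ is normal.
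For a commuting tuple $T=(T_1,\ldots,T_d)$, the simplest substitute that is invariant under translations and unitary changes of coordinates is the sum
\[
[T_1^*,T_1]+\cdots+[T_d^*,T_d].
\]
This operator is the subject of recent work of Chavan, Reza, and Sequeira \cite{CRS}.
Call $T$ {\em sum-normal} if the sum vanishes.
Taking a trace shows that sum-normal tuples of matrices consist of normal matrices.
Is every sum-normal tuple of bounded operators normal?
As far as we know, this question has been open for every $d\ge2$.

This paper has two aims:
\begin{enumerate}
\item to answer the question in the negative, for every $d\ge 2$;
\item to determine, for pairs, how the failure of normality is constrained by the joint spectrum.
\end{enumerate}

The counterexample can be described in a sentence.
Take the square-integrable $\dbar$-closed $(0,1)$-forms on the unit ball of $\CC^2$, divide by the forms $\dbar u$ with $u$ in the Sobolev space $H^1_0$, and let $T_1$ and $T_2$ be multiplication by $z_1$ and $z_2$.
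The construction makes sense with any compact set $K\subset\CC^2$ in place of the ball.

The quantity that governs the problem is the first Dirichlet eigenvalue
\[
\lambda(K)=\inf\left\{\frac{\|\nabla u\|^2}{\|u\|^2}\;:\;0\neq u\in H^1(\RR^4),\ u=0 \text{ a.e.\ off } K\right\}\in(0,\infty].
\]
In Theorem~\ref{thm: putnam} we prove that every sum-normal pair, with Taylor spectrum $\sigma(T)$, satisfies
\[
\|[T_1^*,T_1]\|\le \frac{4}{\lambda(\sigma(T))},
\]
and that no smaller constant will do.
In the other direction, every compact set $K$ with $\lambda(K)<\infty$ contains the spectrum of a sum-normal pair with $\|[T_1^*,T_1]\|\ge 1/\lambda(K)$ (Theorem~\ref{thm: existence}).
Thus all sum-normal pairs with spectrum in $K$ are normal if and only if $K$ carries no nonzero function in $H^1(\RR^4)$.
A localized form of this criterion describes the spectra of the pairs that have no normal summand (Theorem~\ref{thm: pure}).
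Along the way we show that every sum-normal pair has a normal dilation with the same spectrum (Theorem~\ref{thm: dilation}).

The spectral results use identities special to four real dimensions.
For $d\ge3$ we prove only that counterexamples exist.
We begin by placing the problem in two contexts, each with its own earlier work.

\subsection*{A view from operator theory}

Putnam \cite{Putnam} proved that an operator with $[T^*,T]\ge0$ satisfies
\[
\|[T^*,T]\|\le \frac1\pi\,{\rm area}(\sigma(T)).
\]
By work of Putnam, Carey, and Pincus, the spectra of such operators without a normal summand are the compact sets having positive area near each of their points; see \cite{MP}.
Theorems~\ref{thm: putnam} and~\ref{thm: pure} are modeled on these two results.

There are multivariable versions of Putnam's inequality and of the related Berger--Shaw trace inequality, due among others to Douglas and Yan \cite{DY}, Martin \cite{Martin}, and Misra, Pramanick, and Sinha \cite{MPS}.
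They assume some positivity of the matrix of commutators $[T_i^*,T_j]$.
Our situation is of a different kind.
For a sum-normal pair this matrix has trace zero, and its symmetrized determinant, which is assumed nonnegative in \cite{MPS}, equals
\[
-\sum_{i,j}[T_i^*,T_j]^*[T_i^*,T_j].
\]

One feature of our examples has a precedent in one variable.
Bell, Ferguson, and Lundberg \cite{BFL} bound the self-commutator of the Bergman shift of a planar domain from below by torsional rigidity divided by area.
The same ratio appears in Theorem~\ref{thm: existence}.

\subsection*{A view from gauge theory}

Write $T_1=X_1+iX_2$ and $T_2=X_3+iX_4$ with $X_\mu$ self-adjoint.
The pair is commuting and sum-normal precisely when
\[
[X_1,X_2]+[X_3,X_4]=[X_1,X_3]-[X_2,X_4]=[X_1,X_4]+[X_2,X_3]=0.
\]
These are the anti-self-duality equations.
They define the self-duality algebra of Connes and Dubois-Violette \cite{CDV}, and the covariant derivatives of any instanton on $\RR^4$ solve them in {\em unbounded} operators.
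Our question is whether they have a bounded solution in which the $X_\mu$ do not commute.

Both halves of the paper adapt the construction of Atiyah, Drinfeld, Hitchin, and Manin \cite{ADHM}, in the reciprocal form due to Nahm and to Corrigan and Goddard \cite{CG}.
There one compresses the coordinate functions to the kernel of a Dirac operator, and the resulting commutators are controlled because the Green operator commutes with the quaternions.
Section~\ref{sec: construction} runs this computation for the trivial connection with Dirichlet boundary conditions.
The orthogonal decomposition used there is familiar in quaternionic analysis \cite{GS}.
Section~\ref{sec: local} goes the other way and treats an arbitrary sum-normal pair as ADHM data of infinite rank.
Its differential identities are operator versions of standard ADHM identities.
We use them to produce a positive operator-valued measure and a Sobolev function, both carried by the spectrum.
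No knowledge of gauge theory is needed to read the proofs.

\section{Sum-normal pairs on compact sets}
\label{sec: construction}

In this section we fix terminology and construct the examples.
Hilbert spaces are complex, inner products are linear in the first variable, and operators are bounded.
We identify $\CC^2$ with $\RR^4$ by $z_1=x_1+ix_2$ and $z_2=x_3+ix_4$, and we write
\[
\partial_i=\frac{\partial}{\partial z_i},\qquad \dbar_i=\frac{\partial}{\partial\zbar_i},\qquad \Box=\partial_1\dbar_1+\partial_2\dbar_2=\tfrac14\Delta .
\]
Integrals without a named measure are Lebesgue integrals, and $|K|$ denotes the volume of $K$.

\subsection{Sum-normal tuples}

\begin{dfn}
A commuting tuple $T=(T_1,\ldots,T_d)$ on a Hilbert space $\cH$ is {\em sum-normal} if $\sum_i[T_i^*,T_i]=0$.
It is {\em normal} if every $T_i$ is normal.
\end{dfn}

\begin{rmk}
Here is the argument for matrices.
If $T_i$ and $T_j$ commute, the Jacobi identity gives
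$\tr([T_i^*,T_i][T_j^*,T_j])=\tr([T_i,T_j^*][T_i,T_j^*]^*)$.
Summing over $i$ and $j$ shows that sum-normality forces every $[T_i,T_j^*]$ to vanish.
\end{rmk}

Let $\cH_{\rm n}$ consist of the vectors $v$ such that $[T_i^*,T_i]\,wv=0$ for every $i$ and every word $w$ in the $T_j$ and $T_j^*$, the empty word included.
It is the largest reducing subspace on which $T$ is normal.
We call $T$ {\em pure} if $\cH_{\rm n}=0$.
The restriction of any $T$ to $\cH_{\rm n}^\perp$ is pure; we call it the {\em pure part} of $T$.
A direct sum of pure tuples is pure.

Recall that the {\em Taylor spectrum} $\sigma(T)$ of a commuting pair is the set of $z\in\CC^2$ for which the Koszul complex
\begin{equation}\label{koszul}
0\to\cH\to\cH^2\to\cH\to0,\qquad v\mapsto(A_1v,A_2v),\quad (v,v')\mapsto A_2v-A_1v',
\end{equation}
fails to be exact, where $A_i=T_i-z_i$.
It is compact, and it is nonempty if $\cH\neq0$ \cite{Taylor}.

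\subsection{Sobolev functions carried by a compact set}

For compact $K\subset\CC^2$, let
\[
V_K=\{u\in H^1(\RR^4): u=0\text{ a.e.\ off }K\}.
\]
This space is closed in $H^1(\RR^4)$ and is preserved by multiplication by smooth functions.
The derivatives of its elements vanish off $K$, so we may regard them as elements of $L^2(K)$.
Besides the eigenvalue $\lambda(K)$ defined above, we will need the {\em torsional rigidity}
\[
\tau(K)=\sup_{0\neq u\in V_K}\frac{|\int u|^2}{\|\nabla u\|^2}.
\]
By convention $\lambda(K)=\infty$ when $V_K=0$.
Suppose $V_K\ne0$.
Then $|K|>0$, and $\tau(K)>0$ because $|u|\in V_K$ whenever $u\in V_K$.
By the Poincar\'e inequality and Rellich's theorem, $\lambda(K)$ is positive and is attained.

\subsection{Commuting pairs from the Dolbeault complex}

Fix a compact set $K$ with $V_K\neq0$ and a real number $m\ge0$.
The case $m=0$ suffices for a counterexample; the parameter is there to give a lower bound that is uniform in $K$.
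Equip $V_K$ with the inner product
\[
a(u,u')=\tfrac14\ip{\nabla u}{\nabla u'}+m^2\ip{u}{u'},
\]
which is equivalent to that of $H^1$.
Define $R:L^2(K)\to V_K$ by $a(Rh,u)=\ip{h}{u}$.
It is compact, being the adjoint of the inclusion $V_K\subset L^2(K)$, and
\begin{equation}\label{variational}
\ip{Rh}{h}=a(Rh,Rh)=\sup_{0\ne u\in V_K}\frac{|\ip{h}{u}|^2}{a(u,u)}.
\end{equation}

Let $\cL=L^2(K)^4$ and define $b,b':V_K\to\cL$ by
\[
b(u)=(\dbar_1u,\ \dbar_2u,\ mu,\ 0),\qquad b'(u)=(\partial_2u,\ -\partial_1u,\ 0,\ mu).
\]

\begin{lem}\label{lem: ranges}
The maps $b$ and $b'$ are isometries, and their ranges $\cB$ and $\cB'$ are orthogonal.
If $e_1,\ldots,e_4$ is the standard basis of $\CC^4$, then
\begin{align}
b(z_iu)&=z_i\,b(u), & b'(\zbar_iu)&=\zbar_i\,b'(u), \label{invariance}\\
b(\zbar_iu)&=\zbar_i\,b(u)+ue_i, & b'(z_1u)&=z_1b'(u)-ue_2,\quad b'(z_2u)=z_2b'(u)+ue_1. \label{leibniz}
\end{align}
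\end{lem}

\begin{proof}
For $u,u'\in H^1(\RR^4)$, Plancherel's theorem gives
\[
\|\partial_iu\|=\|\dbar_iu\|,\qquad \|\dbar_1u\|^2+\|\dbar_2u\|^2=\tfrac14\|\nabla u\|^2,\qquad \ip{\dbar_1u}{\partial_2u'}=\ip{\dbar_2u}{\partial_1u'}.
\]
This proves the first sentence.
The formulas are the Leibniz rule.
\end{proof}

Put $\cZ=(\cB')^\perp$, so that $\cB\subset\cZ$.
By \eqref{invariance}, both $\cB$ and $\cZ$ are invariant under multiplication by $z_1$ and $z_2$.

\begin{dfn}
The {\em Dolbeault pair} $T^{K,m}$ is the commuting pair induced by multiplication by $z_1$ and $z_2$ on the Hilbert space $\cZ/\cB$.
\end{dfn}

We identify $\cZ/\cB$ with $\cH=(\cB\oplus\cB')^\perp$.
If $P$ is the orthogonal projection onto $\cH$, then $T_if=P(z_if)$ and $T_i^*f=P(\zbar_if)$.

\begin{rmk}
When $m=0$, the last two components of $\cL$ split off as a normal summand.
Write the first two as a form $f_1\,d\zbar_1+f_2\,d\zbar_2$.
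If $K$ is a ball, then $\cZ$ imposes the equation $\dbar f=0$ in its interior and $\cB=\dbar H^1_0$.
This is the example described in the introduction.
\end{rmk}

\begin{prop}\label{prop: commutators}
The pair $T=T^{K,m}$ is sum-normal.
More precisely, for $f=(f_1,f_2,f_3,f_4)\in\cH$,
\begin{equation}\label{formula}
\ip{[T_1^*,T_1]f}{f}=\ip{Rf_2}{f_2}-\ip{Rf_1}{f_1}=-\ip{[T_2^*,T_2]f}{f}.
\end{equation}
All the commutators $[T_i^*,T_j]$ are compact.
\end{prop}

\begin{proof}
By \eqref{invariance}, we have $z_if\in\cH\oplus\cB$ and $\zbar_if\in\cH\oplus\cB'$.
Since $f$ is orthogonal to $\cB$, equation \eqref{leibniz} gives
\[
\ip{z_if}{b(u)}=\ip{f}{b(\zbar_iu)-ue_i}=-\ip{f_i}{u}=-\ip{b(Rf_i)}{b(u)}.
\]
In the same way, $\ip{\zbar_1f}{b'(u)}=\ip{f_2}{u}$ and $\ip{\zbar_2f}{b'(u)}=-\ip{f_1}{u}$.
We obtain orthogonal decompositions
\begin{equation}\label{decomp}
z_if=T_if-b(Rf_i),\qquad \zbar_1f=T_1^*f+b'(Rf_2),\qquad \zbar_2f=T_2^*f-b'(Rf_1).
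\end{equation}
As $\|z_if\|=\|\zbar_if\|$, taking norms yields
\begin{align*}
\|T_1f\|^2+\ip{Rf_1}{f_1}&=\|T_1^*f\|^2+\ip{Rf_2}{f_2},\\
\|T_2f\|^2+\ip{Rf_2}{f_2}&=\|T_2^*f\|^2+\ip{Rf_1}{f_1},
\end{align*}
which is \eqref{formula}.
By \eqref{decomp}, the operators $(1-P)z_iP$ and $(1-P)\zbar_iP$ are compact.
Hence so is $[T_i^*,T_j]=Pz_j(1-P)\zbar_iP-P\zbar_i(1-P)z_jP$.
\end{proof}

\begin{prop}\label{prop: spectrum}
The Taylor spectrum of $T^{K,m}$ is contained in $K$.
\end{prop}

\begin{proof}
Fix $w\notin K$.
The Koszul complex at $w$ of a $\CC[z_1,z_2]$-module is exact if the module has endomorphisms $h_1,h_2$ with $\sum_ih_i(z_i-w_i)=1$.
Choose smooth compactly supported functions $h_i$ equal to $(\zbar_i-\bar w_i)/|z-w|^2$ near $K$.

Multiplication by the $h_i$ provides such endomorphisms of $\cL$ and of $V_K$, and $b$ is an isomorphism of modules from $V_K$ to $\cB$.
The map $f\mapsto\ip{f}{b'(-)}$ identifies $\cL/\cZ$ with the continuous conjugate-linear functionals on $V_K$, where $z_i$ acts by precomposition with $\zbar_i$.
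There we let $h_i$ act by precomposition with $\bar h_i$.
Thus the Koszul complexes of $\cL$, $\cB$, and $\cL/\cZ$ are exact at $w$.
The long exact sequences associated to
\[
0\to\cZ\to\cL\to\cL/\cZ\to0\qquad\text{and}\qquad 0\to\cB\to\cZ\to\cZ/\cB\to0
\]
give exactness for $\cZ$ and then for $\cZ/\cB$.
\end{proof}

\subsection{Failure of normality}

It remains to evaluate \eqref{formula} on a suitable vector.

\begin{thm}\label{thm: existence}
Let $K\subset\CC^2$ be compact with $\lambda(K)<\infty$.
Then $T=T^{K,m}$ is a sum-normal pair with spectrum in $K$, and
\begin{enumerate}
\item if $m=0$, then $\|[T_1^*,T_1]\|\ge 4\tau(K)/|K|>0$;
\item if $m^2=\lambda(K)/4$, then $\|[T_1^*,T_1]\|\ge 1/\lambda(K)$.
\end{enumerate}
\end{thm}

\begin{proof}
The first assertion combines Propositions~\ref{prop: commutators} and~\ref{prop: spectrum}.

For $m=0$, take the constant vector $f=(0,1,0,0)$.
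It lies in $\cH$ because the derivatives of any $u\in V_K$ have integral zero.
We have $\|f\|^2=|K|$, and \eqref{formula} and \eqref{variational} give $\ip{[T_1^*,T_1]f}{f}=\ip{R1}{1}=4\tau(K)$.

For the second claim, write $\lambda=\lambda(K)$ and choose $\phi\in V_K$ with $\|\phi\|=1$ and $\|\nabla\phi\|^2=\lambda$.
Integration by parts shows that
\[
f=\left(0,\ \phi,\ \tfrac1m\partial_2\phi,\ -\tfrac1m\dbar_1\phi\right)
\]
is orthogonal to $\cB$ and $\cB'$.
Its squared norm is $1+\lambda/(4m^2)=2$, while
\[
\ip{[T_1^*,T_1]f}{f}=\ip{R\phi}{\phi}\ge\frac1{a(\phi,\phi)}=\frac2\lambda . \qedhere
\]
\end{proof}

Appending zero operators to such a pair settles the question with which we began.

\begin{cor}
For every $d\ge2$ there is a sum-normal $d$-tuple that is not normal and whose commutators $[T_i^*,T_j]$ are all compact.
\end{cor}

\begin{eg}
Let $K$ be the closed unit ball, let $m=0$, and let $f=d\zbar_2$.
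Here $R1=(1-|z|^2)/2$, so \eqref{decomp} reads
\begin{align*}
T_1f&=z_1\,d\zbar_2, & T_1^*f&=\tfrac12(\zbar_1\,d\zbar_2+\zbar_2\,d\zbar_1),\\
T_2f&=\tfrac12(z_2\,d\zbar_2-z_1\,d\zbar_1), & T_2^*f&=\zbar_2\,d\zbar_2 .
\end{align*}
Relative to $\|f\|^2$, the squared norms are $\frac13,\frac16$ in the first row and $\frac16,\frac13$ in the second.
\end{eg}

\section{Local aspects of sum-normal pairs}
\label{sec: local}

We now reverse direction.
Until further notice, $T$ is an arbitrary sum-normal pair on a nonzero Hilbert space $\cH$, and $\sigma=\sigma(T)$.
We attach to $T$ several operator-valued functions on $\CC^2$ and record the pointwise relations among them.

\subsection{The Dirac operator of a pair}

For $z\in\CC^2$, put $A_i=T_i-z_i$.
Translation does not change commutators, so we may set
\[
S(z)=A_1^*A_1+A_2^*A_2=A_1A_1^*+A_2A_2^* .
\]
Consider the operator
\[
D(z)=\begin{pmatrix}A_1&A_2^*\\A_2&-A_1^*\end{pmatrix}
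\]
on $\cH^2$.
An operator on $\cH$ will be understood to act diagonally on $\cH^2$.
With this convention, commutativity and sum-normality together say that
\begin{equation}\label{scalar}
D^*D=S .
\end{equation}

The following description of the spectrum is due to Vasilescu \cite{Vas}.

\begin{lem}\label{lem: vasilescu}
A point $z$ lies outside $\sigma$ if and only if $D(z)$ is invertible.
\end{lem}

\begin{proof}
Let $\alpha,\beta:\cH\to\cH^2$ be the columns of $D$.
The maps in \eqref{koszul} are $\alpha$ and $\beta^*$.
The complex is exact if and only if $\alpha$ and $\beta$ are bounded below and their ranges, which are orthogonal, span $\cH^2$.
\end{proof}

\subsection{The Green operator}

For $\eps>0$, define
\[
G=(S+\eps)^{-1},\qquad \Pi=1-DGD^*=\eps\,(DD^*+\eps)^{-1}.
\]
The two expressions for $\Pi$ agree because of \eqref{scalar}.
The second shows that $\Pi$ is invertible and that $0\le\Pi\le1$.
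We also need the positive operators on $\cH$ given by
\[
Q=\Pi_{11}+\Pi_{22},\qquad W=GQG .
\]
All four functions are smooth in $z$ for the norm topology.
We add a subscript $\eps$ when the dependence on $\eps$ matters.
In what follows, $\sum_X$ denotes the sum over the four operators $X=A_1,A_2,A_1^*,A_2^*$.
For instance,
\begin{equation}\label{Q}
Q=2-\sum_XX^*GX .
\end{equation}

\begin{lem}\label{lem: decay}
For every open set $U\supset\sigma$ there is a constant $c$, independent of $\eps$, such that for $z\notin U$
\[
\|Q_\eps(z)\|\le \frac{c\,\eps}{1+|z|^2},\qquad \|W_\eps(z)\|\le \frac{c\,\eps}{(1+|z|^2)^3}.
\]
\end{lem}

\begin{proof}
The difference $D(z)-D(0)$ is $|z|$ times a unitary.
Together with Lemma~\ref{lem: vasilescu} and compactness, this shows that $(1+|z|^2)\|D(z)^{-1}\|^2$ is bounded off $U$.
Now use $\|G\|\le\|D^{-1}\|^2$ and $\|\Pi\|\le\eps\|D^{-1}\|^2$.
\end{proof}

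For a nonzero vector $v\in\cH$, introduce the smooth scalar functions
\begin{equation}\label{qe}
q=\ip{Qv}{v},\qquad e=\sum_X\ip{WXv}{Xv}.
\end{equation}
They satisfy $0<q\le2\|v\|^2$ and $e\ge0$.

\begin{prop}\label{prop: identities}
At every point of $\CC^2$,
\begin{enumerate}
\item $\Box G=-W$;
\item $\Box q=e-2\re\ip{QGv}{v}$;
\item $|\nabla\sqrt q|^2\le 2e$.
\end{enumerate}
\end{prop}

These are direct computations, which we carry out in Appendix~\ref{sec: appendix}.

\section{The normal dilation}
\label{sec: dilation}

The first identity of Proposition~\ref{prop: identities} says that $G$ is superharmonic.
It should therefore be the Newtonian potential of a positive operator-valued measure, and Lemma~\ref{lem: decay} suggests that this measure concentrates on the spectrum as $\eps\to0$.
For a normal pair the limit is the spectral measure.
In general we obtain the following.

\begin{thm}\label{thm: dilation}
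There is a unital positive linear map $E:C(\sigma)\to B(\cH)$ with these properties.
\begin{enumerate}
\item For every bounded continuous function $\chi$ on $\CC^2$ and all $v,v'\in\cH$,
\[
\lim_{\eps\to0}\int\chi\,\ip{W_\eps v}{v'}=\pi^2\ip{E(\chi)v}{v'}.
\]
Moreover, $\int\ip{W_\eps v}{v}=\pi^2\|v\|^2$ for every $\eps>0$.
\item For $z\notin\sigma$, we have $S(z)^{-1}=E(|z-\cdot|^{-2})$.
In particular, $\|D(z)^{-1}\|\le\dist(z,\sigma)^{-1}$.
\item The support of $E$ is all of $\sigma$.
\item $E(p)=p(T)$ for every polynomial $p\in\CC[z_1,z_2]$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $k(z)=|z|^{-2}$, so that $\Box k=-\pi^2\delta_0$.
Fix $v\in\cH$.
Put $g_\eps=\ip{G_\eps v}{v}$, and let $\mu_\eps$ be the positive measure with density $\pi^{-2}\ip{W_\eps v}{v}$.

By Lemma~\ref{lem: decay} this density is $O(|z|^{-6})$.
Splitting the convolution integral at $|w|=|z|/2$, we see that $|z|^2(k*\mu_\eps)(z)\to\mu_\eps(\CC^2)$ as $|z|\to\infty$.
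Also $|z|^2g_\eps(z)\to\|v\|^2$.
The difference $g_\eps-k*\mu_\eps$ is harmonic by Proposition~\ref{prop: identities}(1), and it vanishes at infinity.
Hence
\begin{equation}\label{potential}
g_\eps=k*\mu_\eps,\qquad \mu_\eps(\CC^2)=\|v\|^2 .
\end{equation}

The functions $g_\eps$ increase as $\eps$ decreases, and by \eqref{potential} they are bounded in $L^1_{\rm loc}$.
So they converge in $L^1_{\rm loc}$, and the measures $\mu_\eps=-\pi^{-2}\Box g_\eps$ converge as distributions to a positive measure $\mu_v$.
By Lemma~\ref{lem: decay}, the mass of $\mu_\eps$ outside any neighborhood of $\sigma$ tends to zero.
It follows that $\mu_v$ is supported in $\sigma$, that it has mass $\|v\|^2$, and that the convergence holds against every bounded continuous function.
Polarization now produces $E$ and proves (1).

For $\chi\in C_c(\CC^2)$, the function $k*\chi$ is bounded and continuous.
Therefore
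\[
\int\chi\, g_\eps=\int (k*\chi)\,d\mu_\eps\longrightarrow\int(k*\chi)\,d\mu_v=\int\chi\,(k*\mu_v),
\]
so $g_\eps$ increases to $k*\mu_v$ almost everywhere.
Let $F\subset\sigma$ be the support of $E$, that is, the closure of the union of the supports of the $\mu_v$.
Off $F$, both $g_\eps$ and $k*\mu_v$ are continuous, and so
\[
g_\eps(z)\le (k*\mu_v)(z)\le\|v\|^2\dist(z,F)^{-2}
\]
at every point.
As $v$ and $\eps$ are arbitrary, $S(z)\ge\dist(z,F)^2$.

Consequently, off $F$ the functions $G_\eps,\Pi_\eps,Q_\eps,W_\eps$ converge locally uniformly in norm to continuous limits $G_0=S^{-1},\Pi_0,Q_0,W_0$, and $\ip{G_0v}{v}=k*\mu_v$ there.
This proves (2), since $\|D^{-1}\|^2=\|S^{-1}\|$.
By (1), $W_0=G_0Q_0G_0$ vanishes off $F$, and hence so does $Q_0$.
The positive operator matrix $\Pi_0$ then has zero diagonal, so it is zero.
Thus $DG_0D^*=1=G_0D^*D$, and $D(z)$ is invertible for $z\notin F$.
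Lemma~\ref{lem: vasilescu} gives (3).

For (4), put $\ell=\sum_i(\zbar_iT_i+z_iT_i^*)$.
For $z\ne0$ and small $t>0$,
\[
S(z/t)^{-1}=t^2\left(|z|^2-t\ell+t^2S(0)\right)^{-1}=\sum_{n\ge0}t^{n+2}\,|z|^{-2n-2}\,p_n(z,\zbar).
\]
The geometric series shows that $p_n$ is an operator-valued polynomial congruent to $\ell^n$ modulo $|z|^2$.
The same expansion applies to the scalar $|z/t-w|^{-2}$, uniformly for $w\in\sigma$.
Comparing powers of $t$ in (2) gives identities between polynomials in $z$ and $\zbar$, in which we may treat $z$ and $\zbar$ as independent variables.
Setting $z=0$ leaves
\[
(\zbar_1T_1+\zbar_2T_2)^n=E\big(w\mapsto(\zbar_1w_1+\zbar_2w_2)^n\big).
\]
Powers of linear forms span the polynomials, so (4) follows.
\end{proof}

By the theorem of Naimark and Stinespring \cite{Paulsen}, a unital positive map on $C(\sigma)$ is the compression of a representation.
We thus obtain a commuting normal pair $N$ on a Hilbert space $\cK$, with spectrum $\sigma$, and an isometry $J:\cH\to\cK$ such that
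\begin{equation}\label{naimark}
E(\chi)=J^*\chi(N)J .
\end{equation}
In particular, $p(T)=J^*p(N)J$ for all polynomials $p$.

\section{Global aspects of sum-normal pairs}
\label{sec: global}

If $J$ intertwined $T$ and $T^*$ with $N$ and $N^*$, then $T$ would be normal.
We show that the failure of intertwining is controlled by a function in $V_\sigma$.
Applying this on the whole spectrum gives the Putnam inequality, and applying it in a small ball gives the description of spectra.

\subsection{A Sobolev function on the spectrum}

For $v\in\cH$ and $i=1,2$, put
\[
\xi_i=(JT_i-N_iJ)v,\qquad \eta_i=(JT_i^*-N_i^*J)v .
\]
For a continuous function $\chi\ge0$, define
\[
\cE(v;\chi)=\sum_{i=1}^2\big(\ip{\chi(N)\xi_i}{\xi_i}+\ip{\chi(N)\eta_i}{\eta_i}\big),
\]
and write $\cE(v)=\cE(v;1)$.

\begin{lem}\label{lem: energy}
For every $v\in\cH$, we have $2\,|\ip{[T_1^*,T_1]v}{v}|\le\cE(v)$.
\end{lem}

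\begin{proof}
Since $J^*N_iJ=T_i$,
\[
\|\xi_i\|^2=\|N_iJv\|^2-\|T_iv\|^2,\qquad \|\eta_i\|^2=\|N_i^*Jv\|^2-\|T_i^*v\|^2 .
\]
As $N_i$ is normal, $\ip{[T_i^*,T_i]v}{v}=\|\eta_i\|^2-\|\xi_i\|^2$.
Sum-normality now gives
\[
2\ip{[T_1^*,T_1]v}{v}=\|\eta_1\|^2-\|\xi_1\|^2-\|\eta_2\|^2+\|\xi_2\|^2 . \qedhere
\]
\end{proof}

\begin{prop}\label{prop: sobolev}
For every $v\in\cH$ there is a nonnegative function $u\in V_\sigma$ such that
\begin{equation}\label{grad}
\|\nabla u\|^2\le2\pi^2\,\cE(v)
\end{equation}
and, for every $\chi\in C_c^\infty(\CC^2)$ with $0\le\chi\le1$,
\begin{equation}\label{localenergy}
\pi^2\,\cE(v;\chi)\le\int u^2\,\Box\chi+2\pi\|v\|\Big(\int\chi u^2\Big)^{1/2}.
\end{equation}
\end{prop}

\begin{proof}
We may assume $v\neq0$.
Let $q_\eps$ and $e_\eps$ be the functions \eqref{qe}.
The term of $e_\eps$ with $X=A_i$ expands as
\[
\ip{W_\eps T_iv}{T_iv}-\zbar_i\ip{W_\eps T_iv}{v}-z_i\ip{W_\eps v}{T_iv}+|z_i|^2\ip{W_\eps v}{v}.
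\]
By Theorem~\ref{thm: dilation}(1) and \eqref{naimark}, its integral against $\chi$ tends to $\pi^2\ip{\chi(N)\xi_i}{\xi_i}$.
The term with $X=A_i^*$ likewise gives $\pi^2\ip{\chi(N)\eta_i}{\eta_i}$.
Hence
\begin{equation}\label{limit}
\lim_{\eps\to0}\int\chi\,e_\eps=\pi^2\,\cE(v;\chi).
\end{equation}

Let $\Omega$ be an open ball containing $\sigma$.
The functions $u_\eps=\sqrt{q_\eps}$ are uniformly bounded.
Proposition~\ref{prop: identities}(3), together with \eqref{limit} for a $\chi$ equal to $1$ on $\Omega$, gives
\[
\limsup_{\eps\to0}\int_\Omega|\nabla u_\eps|^2\le2\pi^2\,\cE(v).
\]
Along some sequence $\eps\to0$, the $u_\eps$ therefore converge weakly in $H^1(\Omega)$ and strongly in $L^2(\Omega)$ to a function $u\ge0$.
By Lemma~\ref{lem: decay}, they tend to zero uniformly outside any neighborhood of $\sigma$.
So $u$, extended by zero, belongs to $V_\sigma$, and $u_\eps\to u$ in $L^2_{\rm loc}(\CC^2)$.
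Weak lower semicontinuity of the norm yields \eqref{grad}.

Next, integrate Proposition~\ref{prop: identities}(2) against $\chi$:
\[
\int\chi\,e_\eps=\int u_\eps^2\,\Box\chi+2\re\int\chi\,\ip{Q_\eps G_\eps v}{v}.
\]
Since $Q_\eps\ge0$, we have $|\ip{Q_\eps G_\eps v}{v}|\le\ip{W_\eps v}{v}^{1/2}u_\eps$.
Recall that $\int\ip{W_\eps v}{v}=\pi^2\|v\|^2$ and that $\chi^2\le\chi$.
By the Cauchy--Schwarz inequality, the last term is at most $2\pi\|v\|(\int\chi u_\eps^2)^{1/2}$.
Passing to the limit gives \eqref{localenergy}.
\end{proof}

\subsection{The Putnam inequality}

We can now prove the main estimate.
We read $4/\infty$ as $0$.

\begin{thm}\label{thm: putnam}
Every sum-normal pair $T$ satisfies
\[
\|[T_1^*,T_1]\|\le\frac{4}{\lambda(\sigma(T))}.
\]
The constant $4$ cannot be replaced by a smaller one.
\end{thm}

\begin{proof}
Let $v$ be a unit vector and let $u$ be given by Proposition~\ref{prop: sobolev}.
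Choose $\chi$ equal to $1$ near $\sigma$.
Then $u^2\,\Box\chi=0$, and \eqref{localenergy} becomes
\[
\pi\,\cE(v)\le2\|u\|.
\]
If $\lambda(\sigma)=\infty$, then $u=0$ and $\cE(v)=0$.
Otherwise \eqref{grad} gives $\|u\|^2\le2\pi^2\cE(v)/\lambda(\sigma)$, and so $\cE(v)\le8/\lambda(\sigma)$.
Lemma~\ref{lem: energy} proves the inequality.

For optimality we use a theorem of van den Berg, Ferone, Nitsch, and Trombetti \cite{BFNT}.
It states that for every $\delta\in(0,1)$ there is a nonempty open set $\Omega\subset\RR^4$ of finite volume with
\[
\lambda_1(\Omega)\cdot\sup_{0\ne\phi\in C_c^\infty(\Omega)}\frac{|\int\phi|^2}{\|\nabla\phi\|^2}\ \ge\ (1-\delta)\,|\Omega|,
\]
where $\lambda_1(\Omega)$ is the first Dirichlet eigenvalue.
Choose $\phi$ attaining at least $1-\delta$ times the supremum, and let $K$ be its support.
Then $V_K\subset H^1_0(\Omega)$, so $\lambda(K)\ge\lambda_1(\Omega)$ and $\lambda(K)\tau(K)\ge(1-\delta)^2|K|$.
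The pair $T=T^{K,0}$ has spectrum in $K$, and Theorem~\ref{thm: existence}(1) gives
\[
\lambda(\sigma(T))\,\|[T_1^*,T_1]\|\ge\lambda(K)\,\frac{4\tau(K)}{|K|}\ge4(1-\delta)^2 . \qedhere
\]
\end{proof}

Combining this with Theorem~\ref{thm: existence}(2) determines, within a factor of $4$, the largest self-commutator that a given set can support.

\begin{cor}\label{cor: criterion}
For a nonempty compact set $K\subset\CC^2$, let $M(K)$ be the supremum of $\|[T_1^*,T_1]\|$ over all sum-normal pairs with $\sigma(T)\subset K$.
Then
\[
\frac1{\lambda(K)}\le M(K)\le\frac4{\lambda(K)}.
\]
In particular, all such pairs are normal if and only if $V_K=0$.
\end{cor}

There is also a bound in the shape of Putnam's original one.

\begin{cor}
Let $j=3.8317\ldots$ be the first positive zero of the Bessel function $J_1$.
Every sum-normal pair satisfies
\[
\|[T_1^*,T_1]\|\le\frac{4\sqrt2}{\pi j^2}\,|\sigma(T)|^{1/2}.
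\]
\end{cor}

\begin{proof}
A ball of radius $r$ in $\RR^4$ has volume $\pi^2r^4/2$ and first Dirichlet eigenvalue $j^2/r^2$.
For a bounded open set $U\supset\sigma$, the Faber--Krahn inequality thus gives $\lambda(\sigma)\ge\lambda_1(U)\ge\pi j^2(2|U|)^{-1/2}$.
Let $U$ shrink to $\sigma$.
\end{proof}

For example, a sum-normal pair is normal if it satisfies a nontrivial polynomial equation, or if $T_1$ is compact or quasinilpotent.
In each case the spectrum has volume zero.

\begin{rmk}
The condition $V_K=0$ lies strictly between having volume zero and having empty interior.
Let $K$ be the product of a Cantor set of positive length with a three-dimensional cube.
Then $|K|>0$, but $V_K=0$ because Sobolev functions are continuous on almost every line parallel to a coordinate axis.
On the other hand, points of $\RR^4$ have capacity zero.
One can therefore delete a dense sequence of sufficiently small open balls from a closed ball and obtain a nowhere dense $K$ with $V_K\neq0$.
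\end{rmk}

\subsection{Spectra of pure pairs}

We end with the local form of Corollary~\ref{cor: criterion}.

\begin{thm}\label{thm: pure}
A nonempty compact set $K\subset\CC^2$ is the Taylor spectrum of a pure sum-normal pair if and only if $\lambda(K\cap\overline U)<\infty$ for every open ball $U$ that meets $K$.
\end{thm}

\begin{proof}
Let $T$ be pure with spectrum $K$, and suppose that $U$ meets $K$ while $V_{K\cap\overline U}=0$.
For $u\in V_K$ and $\chi\in C_c^\infty(U)$, the product $\chi u$ lies in $V_{K\cap\overline U}$.
So every $u\in V_K$ vanishes almost everywhere on $U$.

Fix $\chi\in C_c^\infty(U)$ with $0\le\chi\le1$.
By \eqref{localenergy}, $\cE(v;\chi)=0$ for all $v$, and hence $\chi(N)\xi_i=\chi(N)\eta_i=0$.
In other words, $Y=\chi(N)J$ satisfies
\[
YT_i=N_iY,\qquad YT_i^*=N_i^*Y .
\]
As $N$ is normal, it follows that $Yw\,[T_i^*,T_i]=0$ for every word $w$ in the $T_j$ and $T_j^*$.
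Taking adjoints shows that the range of $Y^*$ lies in $\cH_{\rm n}=0$.
Thus $E(\chi)=J^*Y=0$ for all such $\chi$, which contradicts Theorem~\ref{thm: dilation}(3).

Conversely, suppose $K$ satisfies the condition.
Enumerate as $U_1,U_2,\ldots$ the open balls with rational center and radius that meet $K$.
Let $T^{(n)}$ be the pure part of the Dolbeault pair of $K\cap\overline{U_n}$ with $m=0$.
By Theorem~\ref{thm: existence} it acts on a nonzero space, so its spectrum is a nonempty subset of $K\cap\overline{U_n}$.
The operators $T_i^{(n)}$ have norm at most $\max_K|z|$.
Hence $T=\bigoplus_nT^{(n)}$ is a pure sum-normal pair.

The spectrum of $T$ is closed and meets every $\overline{U_n}$, so it contains $K$.
If $z\notin K$, then Theorem~\ref{thm: dilation}(2) shows that the Dirac operators of the $T^{(n)}$ at $z$ have inverses of norm at most $\dist(z,K)^{-1}$.
Their direct sum is invertible, and so $z\notin\sigma(T)$.
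\end{proof}

\appendix

\section{Differentiating the Green operator}
\label{sec: appendix}

We verify the three statements of Proposition~\ref{prop: identities}.

\subsection{The two Laplacians}

The function $A_i$ is holomorphic in $z$ with $\partial_jA_i=-\delta_{ij}$.
Hence $\partial_iS=-A_i^*$ and $\dbar_iS=-A_i$, so that
\begin{equation}\label{dG}
\partial_iG=GA_i^*G,\qquad \dbar_iG=GA_iG .
\end{equation}
Differentiating again,
\[
\dbar_i\partial_iG=G\,(A_iGA_i^*+A_i^*GA_i-1)\,G .
\]
Summing over $i$ and using \eqref{Q} gives $\Box G=-GQG=-W$.
This is statement (1).

Next, the Leibniz rule gives
\[
\Box(A_i^*GA_i)=A_i^*(\Box G)A_i-(\partial_iG)A_i-A_i^*(\dbar_iG)+G .
\]
The same formula holds with $A_i$ and $A_i^*$ exchanged and with $\partial_i$ and $\dbar_i$ exchanged.
By \eqref{dG} and statement (1), each of the four operators $X$ therefore satisfies
\[
\Box(X^*GX)=-X^*WX-G\,(X^*GX)-(X^*GX)\,G+G .
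\]
Sum over $X$ and substitute $\sum_XX^*GX=2-Q$.
The multiples of $G$ cancel, leaving
\[
\Box Q=\sum_XX^*WX-GQ-QG .
\]
Pairing with $v$ gives statement (2).

\subsection{The gradient estimate}

In real coordinates, $\partial D/\partial x_\mu=-s_\mu$, where
\[
s_1=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
s_2=\begin{pmatrix}i&0\\0&i\end{pmatrix},\quad
s_3=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
s_4=\begin{pmatrix}0&-i\\i&0\end{pmatrix}.
\]
For any $2\times2$ matrix $M$ with operator entries,
\begin{equation}\label{pauli}
\sum_{\mu=1}^4s_\mu^*Ms_\mu=2(M_{11}+M_{22}),
\end{equation}
the right side acting diagonally.
From $G^{-1}=D^*D+\eps$ we get $\partial G/\partial x_\mu=G(s_\mu^*D+D^*s_\mu)G$.
Differentiating $\Pi=1-DGD^*$ then gives
\[
\frac{\partial\Pi}{\partial x_\mu}=\Pi s_\mu GD^*+DGs_\mu^*\Pi .
\]

Let $v_1=(v,0)$ and $v_2=(0,v)$, so that $q=\sum_j\ip{\Pi v_j}{v_j}$.
Then
\[
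\frac{\partial q}{\partial x_\mu}=2\re\sum_j\ip{\Pi s_\mu GD^*v_j}{v_j}.
\]
Since $\Pi\ge0$, the Cauchy--Schwarz inequality yields
\[
\Big|\frac{\partial q}{\partial x_\mu}\Big|^2\le4q\sum_j\ip{s_\mu^*\Pi s_\mu\,GD^*v_j}{GD^*v_j}.
\]
Summing over $\mu$ and applying \eqref{pauli},
\[
|\nabla q|^2\le8q\sum_j\ip{WD^*v_j}{D^*v_j}.
\]
Finally, $D^*v_1=(A_1^*v,A_2v)$ and $D^*v_2=(A_2^*v,-A_1v)$, so the last sum equals $e$.
Dividing by $4q$ gives statement (3).

\begin{thebibliography}{ADHM78}

\bibitem[ADHM78]{ADHM}
M.~F. Atiyah, V.~G. Drinfeld, N.~J. Hitchin, and Yu.~I. Manin.
Construction of instantons.
{\em Phys. Lett. A}, 65:185--187, 1978.

\bibitem[BFL14]{BFL}
S.~R. Bell, T.~Ferguson, and E.~Lundberg.
Self-commutators of Toeplitz operators and isoperimetric inequalities.
{\em Math. Proc. R. Ir. Acad.}, 114A, 2014.

\bibitem[BFNT16]{BFNT}
M.~van den Berg, V.~Ferone, C.~Nitsch, and C.~Trombetti.
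On P\'olya's inequality for torsional rigidity and first Dirichlet eigenvalue.
{\em Integral Equations Operator Theory}, 86:579--600, 2016.

\bibitem[CDV02]{CDV}
A.~Connes and M.~Dubois-Violette.
Yang--Mills algebra.
{\em Lett. Math. Phys.}, 61:149--158, 2002.

\bibitem[CG84]{CG}
E.~Corrigan and P.~Goddard.
Construction of instanton and monopole solutions and reciprocity.
{\em Ann. Physics}, 154:253--279, 1984.

\bibitem[CRS26]{CRS}
S.~Chavan, Md.~R. Reza, and S.~S. Sequeira.
Sum of self-commutators of commuting operators.
arXiv:2609.19287, 2026.

\bibitem[DY92]{DY}
R.~G. Douglas and K.~Yan.
A multi-variable Berger--Shaw theorem.
{\em J. Operator Theory}, 27:205--217, 1992.

\bibitem[GS90]{GS}
K.~G\"urlebeck and W.~Spr\"o{\ss}ig.
{\em Quaternionic Analysis and Elliptic Boundary Value Problems}.
Birkh\"auser, 1990.

\bibitem[Mar02]{Martin}
M.~Martin.
Self-commutator inequalities in higher dimension.
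{\em Proc. Amer. Math. Soc.}, 130:2971--2983, 2002.

\bibitem[MP89]{MP}
M.~Martin and M.~Putinar.
{\em Lectures on Hyponormal Operators}.
Birkh\"auser, 1989.

\bibitem[MPS22]{MPS}
G.~Misra, P.~Pramanick, and K.~B. Sinha.
A trace inequality for commuting $d$-tuples of operators.
{\em Integral Equations Operator Theory}, 94, 2022. arXiv:2012.11115.

\bibitem[Pau02]{Paulsen}
V.~Paulsen.
{\em Completely Bounded Maps and Operator Algebras}.
Cambridge University Press, 2002.

\bibitem[Put70]{Putnam}
C.~R. Putnam.
An inequality for the area of hyponormal spectra.
{\em Math. Z.}, 116:323--330, 1970.

\bibitem[Tay70]{Taylor}
J.~L. Taylor.
A joint spectrum for several commuting operators.
{\em J. Funct. Anal.}, 6:172--191, 1970.

\bibitem[Vas77]{Vas}
F.-H. Vasilescu.
A characterization of the joint spectrum in Hilbert spaces.
{\em Rev. Roumaine Math. Pures Appl.}, 22:1003--1009, 1977.

\end{thebibliography}

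\end{document}
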